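# Time Dilation without Lorentz Symmetry: Masses and Lifetimes in Infrared QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft photons break Lorentz symmetry in the charged sectors of QED. Balachandran, Kürkçüoğlu, de Queiroz and Vaidya proposed that this appears as a velocity dependent "twisted" mass. They computed it for a dipole form factor and suggested corrections to time dilation in muon decay. We obtain the twisted mass for every form factor and then decide whether a local theory admits such effects. Using only locality and positivity of energy, we prove that the analytic continuation of spectral densities to the second sheet has a domain which becomes invariant under null rotations for fast initial states. Consequently, a particle that local operations can produce from arbitrarily fast beams in two directions has a mass and a width independent of its velocity. The particle may be unstable, embedded in the continuum, or an infraparticle. Time dilation is then exact and the form factor must vanish. This carries the theorems of Borchers–Buchholz and Bros–Epstein from the boundary of the spectrum to its interior and to complex masses.

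## 1 Introduction

The Lorentz group enters a quantum field theory in two ways. It acts by automorphisms on the algebra $\mathscr A$ of local observables. It may also be unitarily implemented in a given representation, or superselection sector, of $\mathscr A$. Spontaneous breaking is the failure of the second property. Spacelike commutativity belongs to $\mathscr A$ itself and holds in every sector. So the light cone survives even when boosts do not, and one can ask how much relativistic kinematics survives with it.

The charged sectors of QED pose this question. Fröhlich, Morchio and Strocchi [1] and Buchholz [2] showed that their photon clouds obstruct Lorentz symmetry. Translations remain implemented, with positive energy. Balachandran and Vaidya [3] described the obstruction by the "Sky" group of angle dependent charges $Q(\chi)$.

Balachandran, Kürkçüoğlu, de Queiroz and Vaidya [4] studied the mass term twisted by $\cos Q(\hat\chi)$. They found a velocity dependent mass, evaluated it for a dipole $\hat\chi$, and argued that it respects locality. They also suggested that decays deviate from the time dilation law, and proposed looking for this with muons.

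The strongest constraints known to us concern the energy-momentum spectrum as a set. Borchers and Buchholz [5] proved that locality makes its lower boundary Lorentz invariant, even if the symmetry is broken; see also [6]. Bros and Epstein [7] treated isolated shells, edges of the continuum and holes in it by means of Green's functions. These theorems do not reach the muon. Its mass lies deep inside the continuum, and its lifetime is given by a singularity on the second sheet. Gauss's law adds a difficulty, since no local field creates a muon from the vacuum.

We close this gap by using local neutral operators acting on fast charged states. Our main results are Theorems 1 and 2. They show that the location of a particle's singularity, real or complex, is Lorentz invariant although the sector is not. The proposal of [4] on masses and lifetimes is thereby settled in the negative, under hypotheses stated in sections 3.1 and 5.1.

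Section 2 gives the twisted mass for all multipoles. Section 3 introduces local probes and their analytic functions. Section 4 proves the invariance of the second sheet under null rotations. Section 5 draws the consequences for masses and lifetimes. Two calculations are placed in the appendices.

The commutator function in section 3 and the use of states of high energy follow the method of [5,6]. The lemma of section 3.3 is an instance of the Jost–Lehmann–Dyson analyticity [8], for which we give a direct proof. The new step is to propagate second-sheet analyticity by combining it with a Hartogs series.

For recent causality bounds on dispersion laws in media, see [9], and for bounds on deviations from time dilation there, see [10]. Those works obtain inequalities. We obtain equalities because the energy in our sectors is positive in every frame.

## 2 The Twisted Mass for a General Form Factor

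In [4], a particle of velocity $\vec v=\vec p/p_0$ has mass $m\cos\Theta(\vec v)$, where

$$
\Theta(\vec v)=e\int d\Omega_{\hat x}\int d\Omega_{\hat k}\;\hat\chi(\hat x)\,
\frac{\vec v\cdot\hat x-(\vec v\cdot\hat k)(\hat k\cdot\hat x)}{(1-\vec v\cdot\hat k)(\hat k\cdot\hat x+i0)^2}. \tag{2.1}
$$

The form factor $\hat\chi=\sum_{l\ge1}\chi_l$ is a smooth function on the sphere at infinity, and $\chi_l$ is its component of degree $l$. Appendix A shows that, with $v=|\vec v|$,

$$
\Theta(\vec v)=-e\int d\Omega_{\hat k}\,\frac{1-v^2}{(1-\vec v\cdot\hat k)^2}\sum_{l\ge 1} t_l\,\chi_l(\hat k)
=-4\pi e\sum_{l\ge1}t_l\,f_l(v)\,\chi_l(\hat v), \tag{2.2}
$$

$$
t_l=2\pi^{3/2}\,i^{\,l-1}\frac{\Gamma\!\left(\frac{l+1}{2}\right)}{\Gamma\!\left(\frac l2+1\right)},\qquad
f_l(v)=(1-v^{-2})\,Q_l'(1/v)>0\quad(0<v<1). \tag{2.3}
$$

Here $Q_l$ is the Legendre function of the second kind. The kernel in (2.2) is the Poisson kernel of the mass hyperboloid, familiar from the large gauge charges of massive particles [11].

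For the dipole,

$$
t_1=4\pi,\qquad f_1=\frac1v-\frac{1-v^2}{2v^2}\ln\frac{1+v}{1-v},
$$

and we recover the result of [4].

Suppose that $\cos\Theta$ is constant on an open set of velocities. By (2.2), $\Theta$ is real analytic and $\Theta(0)=0$, so $\Theta$ vanishes identically. Since $t_lf_l\neq0$, we obtain

$$
m\cos\Theta\ \text{ is constant on an open set}\iff\hat\chi=0. \tag{2.4}
$$

Note that $t_l$ is imaginary for even $l$. If one keeps only the real part of $\Theta$, the even multipoles of a real $\hat\chi$ drop out, and (2.4) holds for its odd part.

## 3 Local Probes of a Charged Sector

### 3.1 Preliminaries

The metric is $(+,-,-,-)$ and $V_+$ is the open forward cone. A velocity is a vector $u\in V_+$ with $u^2=1$. We assume two properties of the sector.

1. **Positive energy.** Translations are implemented by $U(x)=e^{iP\cdot x}$, and the spectral measure $E$ of $P$ is supported in $\overline V_+$.
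2. **Locality.** For each local operator $A$ there is an $\ell$ such that $[A^*,A(x)]=0$ for $|\vec x|>|x^0|+\ell$, where $A(x)=U(x)AU(x)^*$.

We need no Lorentz generators, vacuum, mass gap or charged fields.

Fix a null vector $n=(1,\hat n)$. A unit vector $\Psi$ is an *$\epsilon$-beam along $n$* if its spectral support lies in $\{p:n\cdot p\le\epsilon\}$. A particle moving fast along $\hat n$ has $n\cdot p\approx m^2/2p^0$. Beams therefore exist for every $\epsilon>0$ if the sector contains a particle of bounded mass at all velocities, whether or not that mass is twisted.

A *probe* is a bounded local operator $A$. The energy-momentum distribution after it acts on the beam is

$$
\rho(d^4q)=\langle A\Psi,E(d^4q)A\Psi\rangle . \tag{3.1}
$$

We call $\rho$ *holomorphic on* an open set $\Omega\subset\mathbb C^4$ if on $\Omega\cap\mathbb R^4$ it has a density which extends holomorphically to $\Omega$.

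Smeared local fields can also serve as probes. The proofs are unchanged if $\Psi$ has compact spectral support $\Delta$ and both $AE(\Delta)$ and $A^*E(\Delta)$ are bounded.

### 3.2 The Causal Function

Consider the bounded continuous function

$$
F(x)=\langle\Psi,[A^*,A(x)]\,U(x)\Psi\rangle=\int e^{iq\cdot x}\rho(d^4q)-W(x), \tag{3.2}
$$

$$
W(x)=\langle\Psi,U(x)\,A\,U(-x)\,A^*\,U(x)\Psi\rangle .
$$

Replace $x$ by $x+\lambda n$ with $\operatorname{Im}\lambda\le0$. The middle translation in $W$ is a contraction because $n\cdot P\ge0$. Each outer translation acts on $\Psi$ and has norm at most $e^{\epsilon|\operatorname{Im}\lambda|}$ there.

Thus $W(x+\lambda n)$ is holomorphic in the lower half-plane and bounded by $\|A\|^2e^{2\epsilon|\operatorname{Im}\lambda|}$. By the Paley–Wiener theorem, $W$ contains only waves $e^{iq\cdot x}$ with $n\cdot q\le2\epsilon$.

Now set

$$
G_\pm(q)=\pm\frac1{(2\pi)^4}\int_{\mp x^0>0}d^4x\;e^{-iq\cdot x}F(x). \tag{3.3}
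$$

By locality, these integrands are supported in translates of $\mp\overline V_+$. Hence $G_\pm$ is holomorphic in the tube $T_\pm=\{q:\operatorname{Im}q\in\pm V_+\}$. The distributional boundary values satisfy

$$
G_+-G_-=\rho\qquad\text{for real }q\text{ with }n\cdot q>2\epsilon . \tag{3.4}
$$

We use the edge-of-the-wedge theorem [12] in its local form. There is a universal $\vartheta\in(0,1)$ with the following property. Let $B\subset\mathbb C^4$ be a ball with real centre. Two functions holomorphic in $B\cap T_+$ and $B\cap T_-$, with equal boundary values, have a common holomorphic extension to the concentric ball of $\vartheta$ times the radius. Extensions to overlapping balls agree, because the overlap is convex and meets $T_+$.

The measure $\rho$ vanishes at spacelike momenta. So $G_\pm$ join to one function $G$, holomorphic on $T_+\cup T_-$ and near the real set

$$
\mathcal C=\{q:\ n\cdot q>2\epsilon,\ q^2<0\}. \tag{3.5}
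$$

### 3.3 Light-Front Coordinates

Fix a unit of mass and take $\hat n$ along the third axis. On the complex set $\kappa:=n\cdot q\ne0$ we use the holomorphic coordinates

$$
\xi=\frac{q^2}{\kappa},\qquad \eta=-\frac1\kappa,\qquad b=\frac{(q^1,q^2)}{\kappa}\in\mathbb C^2. \tag{3.6}
$$

In $\xi$ the numerator is the Minkowski square, and in $b$ it is the pair of transverse components. We write $y=(\xi,\eta)$.

The *null rotations* about $n$ are the Lorentz transformations $N_d:(y,b)\mapsto(y,b+d)$, with $d\in\mathbb R^2$. They act transitively on each set of velocities with $n\cdot u$ fixed.

Since $q^0+q^3=\xi+\kappa b^2$, any two points obey

$$
(q-q')^2=\kappa\kappa'\left[(\xi-\xi')(\eta-\eta')-(b-b')^2\right].
$$

Put $q'=\bar q$ and use $\operatorname{Im}\kappa=|\kappa|^2\operatorname{Im}\eta$. This gives

$$
T_\pm=\{\pm\operatorname{Im}\eta>0,\ \ \operatorname{Im}\xi\,\operatorname{Im}\eta>|\operatorname{Im}b|^2\},\qquad
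\mathcal C=\{\xi<0,\ -\tfrac1{2\epsilon}<\eta<0,\ b\in\mathbb R^2\}. \tag{3.7}
$$

In particular the tubes are convex in the new coordinates too.

As $\epsilon\to0$, the region $\mathcal C$ becomes long in the $\eta$ direction, and this forces analyticity in $b$. Let $Y_0\subset\mathbb C^2$ be the closed ball of radius $1/10$ about $(-3+i,-2+i)$. Appendix B proves the following.

**Lemma.** *For $\epsilon<1/8$, the function $G_+$ continues holomorphically from a neighbourhood of $Y_0\times\mathbb R^2$ to a neighbourhood of*

$$
Y_0\times\{|\operatorname{Im}b|<R\},\qquad R=\tfrac12\ln\frac1{8\epsilon}. \tag{3.8}
$$

*The same holds for $G_-$ with the complex conjugate ball.*

## 4 Null Rotations and the Second Sheet

We continue $\rho$ in the mass at fixed velocity, that is, to points $zu$ with complex $z$. Let $S\subset\mathbb C$ be compact and connected, with $S\cap\mathbb R$ nonempty and contained in $(0,\infty)$. For instance, $S$ can be a disc about a real mass, or a path leading from a real mass into the lower half-plane. Write $Su=\{zu:z\in S\}$.

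**Theorem 1.** *Let $u$ be a velocity, $N_d$ a null rotation about $n$, and $\Omega$ a neighbourhood of $Su$ in $\mathbb C^4$. There are an $\epsilon>0$ and a neighbourhood $\Omega'$ of $S\,N_du$ with the following property. In every sector, for every probe and every $\epsilon$-beam along $n$,*

$$
\rho\text{ holomorphic on }\Omega\ \Longrightarrow\ \rho\text{ holomorphic on }\Omega' .
$$

*Both $\epsilon$ and $\Omega'$ depend only on $n,S,u,d$ and $\Omega$.*

The proof occupies the rest of this section.

### 4.1 Continuation through the Cut

Shrink $\Omega$ so that $\kappa\neq0$ on it and $\kappa>\kappa_0>0$ at its real points. Take $\epsilon<\min(\kappa_0/2,1/8)$, and assume that $\rho$ is holomorphic on $\Omega$.

By (3.4), the functions $G_+$ on $\Omega\cap T_+$ and $G_-+\rho$ on $\Omega\cap T_-$ have equal boundary values. They therefore join on an open set $\Omega_1\subset\Omega$ which depends only on $\Omega$ and contains $\Omega\cap(T_+\cup T_-\cup\mathbb R^4)$. Every point $zu$ is real or lies in a tube, so $Su\subset\Omega_1$.

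We obtain a holomorphic extension $\widetilde G_+$ of $G_+$ to $T_+\cup\Omega_1$. In the same way, $G_-$ and $G_+-\rho$ give an extension $\widetilde G_-$ of $G_-$ to $T_-\cup\Omega_1$.

### 4.2 Propagation along the Null Rotations

The coordinate $b$ of $zu$ is a real vector $b_0$ independent of $z$. Thus $Su=S'\times\{b_0\}$, where $S'\subset\mathbb C^2$ is compact, connected, and contains a real point.

Choose a connected open set $Y_1\supset S'$ and a $\delta>0$ with

$$
Y_1\times\{|b-b_0|<\delta\}\subset\Omega_1 .
$$

Decrease $\delta$ until $Y_+=\{\operatorname{Im}\xi>\delta,\ \operatorname{Im}\eta>\delta\}$ meets $Y_1$ and contains $Y_0$. By (3.7), $Y_+\times\{|b-b_0|<\delta\}\subset T_+$.

The set $Y=Y_1\cup Y_+$ is connected, and $\widetilde G_+$ is holomorphic on $Y\times\{|b-b_0|<\delta\}$. Expand it as

$$
\widetilde G_+(y,b)=\sum_{\alpha\in\mathbb N^2}g_\alpha(y)\,(b-b_0)^\alpha . \tag{4.1}
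$$

The coefficients $g_\alpha$ are holomorphic on $Y$.

Fix a compact $K\subset Y_1$ whose interior $K^\circ$ contains $S'$. Apply Hadamard's three-circles theorem along finitely many chains of balls in $Y$ leading from $Y_0$ to the points of $K$. It gives a compact $K'\subset Y$ and an exponent $\sigma\in(0,1)$ such that

$$
\sup_K|g|\le\Big(\sup_{Y_0}|g|\Big)^{\sigma}\Big(\sup_{K'}|g|\Big)^{1-\sigma} \tag{4.2}
$$

for every $g$ holomorphic on $Y$. Neither $K'$ nor $\sigma$ depends on $\epsilon$.

Cauchy's estimates give

$$
\sup_{K'}|g_\alpha|\le C\,(\delta/2)^{-|\alpha|},\qquad
\sup_{Y_0}|g_\alpha|\le C\,(R/2)^{-|\alpha|},
$$

where the second bound uses the Lemma. Inserting these in (4.2), we find

$$
\sup_K|g_\alpha|\le C\,\varrho^{-|\alpha|},\qquad \varrho=\tfrac12R^{\sigma}\delta^{1-\sigma}. \tag{4.3}
$$

The constant $C$ depends on the sector, the probe and the beam. The radius $\varrho$ does not, and by (3.8) it tends to infinity as $\epsilon\to0$.

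The same argument applies to $\widetilde G_-$, with $Y_+$ and $Y_0$ replaced by their conjugates. Let $\varrho$ now denote the smaller of the two radii, and fix $\epsilon$ so that $\varrho>|d|$. Both series then converge to holomorphic functions on

$$
\Omega'=K^\circ\times\{|b-b_0|<\varrho\}.
$$

This set contains $S'\times\{b_0+d\}=S\,N_du$.

### 4.3 Return to the Spectral Density

It remains to identify the difference of the two series with $\rho$. Let $(y,b)$ be a real point of $\Omega'$, and let $B\subset K^\circ$ be a ball centred at $y$.

The intersection of $B\times\{|b-b_0|<\varrho\}$ with $T_\pm$ is convex by (3.7). It contains points with $b=b_0$, near which the corresponding series equals $G_\pm$. So that series equals $G_\pm$ on the whole intersection. Its restriction to the real points near $(y,b)$ is therefore the boundary value of $G_\pm$.

At these points $\kappa>\kappa_0>2\epsilon$, since $\kappa$ depends only on $y$ and $(y,b_0)\in\Omega$. By (3.4), the difference of the two series is the density of $\rho$ there. This proves Theorem 1. ∎

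## 5 Consequences for Masses and Lifetimes

### 5.1 Mass and Width Do Not Depend on Velocity

The spectrum of $P$ alone cannot define a resonance. One must also specify the vectors whose spectral densities are to be continued [13]. We use vectors made by local probes.

A *beam sequence along $n$* consists of probes $A_j$ and $\epsilon_j$-beams $\Psi_j$ along $n$, with $\epsilon_j\to0$. Let $\rho_j$ be the measures (3.1).

For $\mu>0$, consider the radii $r\in(0,\mu)$ for which all but finitely many $\rho_j$ are holomorphic on one common neighbourhood of $\{zu:|z-\mu|\le r\}$. Let $r(\mu,u)$ be their supremum, or zero if there are none. It is the distance from the real mass $\mu$ to the nearest persistent singularity at velocity $u$.

Theorem 1, applied to $N_d$ and to its inverse, gives for every beam sequence

$$
r(\mu,u)=r(\mu,u')\qquad\text{whenever } n\cdot u=n\cdot u'. \tag{5.1}
$$

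Now describe a particle by a continuous complex mass on a connected open set $\mathcal U$ of velocities,

$$
z_*(u)=M(u)-\tfrac i2\Gamma(u),\qquad M>0,\quad\Gamma\ge0 .
$$

We say that the particle is *produced along $n$* if some beam sequence along $n$ has the following property. Each point of $\mathcal U$ has a neighbourhood $\mathcal U_0$ and an open interval $I$ of masses such that

$$
r(\mu,u)=|\mu-z_*(u)|\qquad(\mu\in I,\ u\in\mathcal U_0). \tag{5.2}
$$

In words, $z_*(u)$ is the nearest singularity as seen from $I$. For the muon, one has in mind a fast electron converted by a smeared local operator such as $\bar\psi_\mu\psi_e$.

The nature of the singularity is left open. It may be a pole, or the branch point into which soft photons turn a pole. For $\Gamma=0$ it may be an embedded shell, a threshold, or the edge of an infraparticle. It may also be blurred by an amount that tends to zero with increasing $j$.

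**Theorem 2.** *In a sector with locality and positive energy, a particle produced along two distinct null directions has constant $M$ and constant $\Gamma$ on $\mathcal U$.*

*Proof.* Let the directions be $n_1$ and $n_2$. Take $u,u'$ in a sufficiently small neighbourhood, with $n_i\cdot u=n_i\cdot u'$ for one value of $i$. By (5.1) and (5.2),

$$
(\mu-M(u))^2+\tfrac14\Gamma(u)^2=(\mu-M(u'))^2+\tfrac14\Gamma(u')^2
$$

on an interval of $\mu$. Hence $z_*(u)=z_*(u')$. So $z_*$ is locally invariant under the null rotations about both $n_1$ and $n_2$.

The null rotations about $n_i$ move $u$ along the two-plane orthogonal to $u$ and $n_i$. The two planes coincide only on the curve of velocities lying in the span of $n_1$ and $n_2$. Off this curve they span the tangent space, so products of two small null rotations carry $u$ onto a full neighbourhood.

Thus $z_*$ is locally constant off the curve. The complement of the curve in the three-dimensional set $\mathcal U$ is connected and dense. Continuity completes the proof. ∎

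The singular points $z_*u$ therefore lie on the invariant quadric $q^2=z_*^2$. At real momentum $\vec q$, write the energy on this quadric as $q^0=\mathcal E-\frac i2\Gamma_{\vec q}$. The imaginary part of $(q^0)^2=\vec q^{\,2}+z_*^2$ gives

$$
\Gamma_{\vec q}=\frac{M}{\mathcal E}\,\Gamma . \tag{5.3}
$$

This is the relativistic time dilation law, with no dependence on direction.

### 5.2 An Example: Why Two Directions Are Needed

Let $\phi$ be a free scalar field of mass $m$. Let $\varphi$ be an independent generalized free field with spectral density $|q^2-z_0^2|^{-2}$ for $q^2>m^2$, and zero below. Here $z_0=M-i\Gamma/2$ and $0<\Gamma/2<M-m$.

Take $A_j=\int f_j\,\phi\varphi\,d^4x$, where the test function $f_j\ge0$ has unit integral and support within $j^{-2}$ of the origin. Let $\Psi_j$ be a one-$\phi$ state with nonnegative wave function supported within $1/j$ of $\vec p=j\hat n$. Then $\epsilon_j=O(1/j)$.

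The part of $A_j\Psi_j$ containing two $\phi$ quanta has energy at least $j-1$, so it eventually leaves every bounded set. For $q^2>m^2$, the other part has density proportional to

$$
\frac{h_j(q)\,\overline{h_j(\bar q)}}{(q^2-z_0^2)(q^2-\bar z_0^2)},
$$

where $h_j$ is entire and tends to $1$ locally uniformly.

Now adjoin the free photon field in a representation with spectrum $\overline V_+$. It may be a coherent representation that breaks Lorentz symmetry. Give the beam a photon factor with total momentum within $1/j$ of $\lambda n$, where $\lambda\ge0$.

This convolves $\rho_j$ with a probability measure concentrating at $\lambda n$. Away from $(q-\lambda n)^2=z_0^2,\bar z_0^2$, the normalized densities converge locally uniformly to the shifted expression. By the maximum principle they cannot stay holomorphic on a disc containing a pole of that limit. For small $\lambda$ and bounded $u$, (5.2) therefore holds with

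$$
z_*(u)=\lambda\,n\cdot u+\sqrt{z_0^2+\lambda^2(n\cdot u)^2}.
$$

For $\lambda=0$, the resonance is produced along every direction, and the hypotheses of Theorem 2 are realized with broken Lorentz symmetry. For $\lambda>0$, the singularity depends on $n\cdot u$, so (5.1) cannot be strengthened for a single sequence. That dependence comes from the beam, and the second direction eliminates it.

### 5.3 On the Twisted Mass

Combining Theorem 2 with (2.4) gives the following.

**Corollary.** *Suppose that a stable or unstable particle in a local, positive-energy sector is produced along two directions and has mass $m\cos\Theta$ on an open set of velocities. Then $\hat\chi=0$.*

For the lightest charged particle, the exclusion of a velocity dependent mass already follows from [5]. For the muon's mass and lifetime it requires Theorem 2.

The argument for locality in [4] rests on the fact that $Q(\hat\chi)$ commutes with local observables. For the same reason, $Q(\hat\chi)$ is a single number in an irreducible sector. The twist then rescales the mass by one factor for all velocities, which Theorem 2 allows. A velocity dependence appears only if this number changes with the momentum, and no local operation can change it.

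The results have three limits.

- Theorem 1 uses only the two assumptions of section 3.1. Theorem 2 also needs the production property (5.2). It expresses what we mean by a particle of the sector, and we do not derive it from the QED Lagrangian.
- The proof uses beams of arbitrarily high energy. It does not exclude Lorentz violating effective theories with a cutoff.
- We have constrained the positions of singularities, not their strengths. Infraparticle exponents can depend on the velocity relative to the photon cloud [14]. The effects on spin and scattering amplitudes suggested in [4] are not addressed.

## A Calculation of the Integral in (2.1)

Replace $i0$ by $i\tau$ with $\tau>0$, and let $\nabla$ be the gradient on the $\hat k$ sphere. The fraction in (2.1) equals

$$
\nabla\ln(1-\vec v\cdot\hat k)\cdot\nabla\frac1{\hat k\cdot\hat x+i\tau}.
$$

Integrate by parts and use

$$
\nabla^2\ln(1-\vec v\cdot\hat k)=\frac{1-v^2}{(1-\vec v\cdot\hat k)^2}-1 .
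$$

By the Funk–Hecke formula, the $\hat x$ integral multiplies $\chi_l$ by

$$
2\pi\int_{-1}^1\frac{P_l(c)\,dc}{c+i\tau}.
$$

These numbers are $O(l^2)$ uniformly in $\tau$. Since $\hat\chi$ is smooth, we may let $\tau\to0$ term by term.

The limits satisfy $t_0=-2\pi^2i$ and $t_1=4\pi$. The Legendre recursion gives $(l+1)t_{l+1}=-l\,t_{l-1}$ for $l\ge1$, whose solution is (2.3). The constant $-1$ above contributes nothing because $\chi_0=0$. This proves the first equality in (2.2).

A second use of the Funk–Hecke formula gives the series in (2.2), with

$$
f_l(v)=\frac{1-v^2}{2}\int_{-1}^1\frac{P_l(c)\,dc}{(1-vc)^2}.
$$

Differentiating $Q_l(w)=\frac12\int_{-1}^1P_l(c)(w-c)^{-1}dc$ identifies this with (2.3). Rodrigues' formula and $l$ integrations by parts show that it is positive.

## B Continuation in the Transverse Variables

We prove the Lemma. Put $L=1/(4\epsilon)>2$ and $w=-1-\zeta$. On the half-disc $D=\{\zeta:\operatorname{Re}w>0,\ |w|<L\}$ define

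$$
\psi(\zeta)=\frac{2i}{\pi}\,w\ln\frac Lw,\qquad
\operatorname{Im}\psi=\frac2\pi\left(\operatorname{Re}w\,\ln\frac L{|w|}+\operatorname{Im}w\,\arg w\right). \tag{B.1}
$$

The function $\psi$ is holomorphic in $D$ and continuous on $\overline D$, and $\operatorname{Im}\psi>0$ in $D$. On $\partial D$ the first term in the bracket vanishes, so

$$
0\le\operatorname{Im}\psi\le|\operatorname{Im}\zeta|\qquad(\zeta\in\partial D). \tag{B.2}
$$

For $a<0$, $c>0$ and $b',h\in\mathbb R^2$ with $|h|^2<c$, let $q(\zeta)$ be the point

$$
(\xi,\eta,b)=\big(a+c\zeta,\ \zeta,\ b'+h\,\psi(\zeta)\big). \tag{B.3}
$$

If $\zeta\in\partial D$ is not real, then $q(\zeta)\in T_+\cup T_-$ by (3.7) and (B.2). At the two real boundary points $\zeta=-1$ and $\zeta=-1-L$, the function $\psi$ vanishes and $q(\zeta)\in\mathcal C$. So $q(\partial D)$ is a compact subset of the domain of $G$, and we can define

$$
H=\frac1{2\pi i}\oint_{\partial D}\frac{G(q(\zeta))}{\zeta-\eta}\,d\zeta,\qquad \eta\in D. \tag{B.4}
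$$

The curve stays in that domain under small complex changes of the parameters. Hence $H$ is real analytic in $(\eta,a,c,b',h)$.

For $h=0$, all of $q(\overline D)$ lies in $T_+\cup T_-\cup\mathcal C$. For small $h$ it therefore still lies in the domain of $G$, and Cauchy's formula gives $H=G(q(\eta))$.

Restrict to $\operatorname{Im}\eta>0$. The map $(\eta,a,c,b',h)\mapsto q(\eta)$ has the real analytic inverse

$$
c=\frac{\operatorname{Im}\xi}{\operatorname{Im}\eta},\qquad a=\xi-c\eta,\qquad
h=\frac{\operatorname{Im}b}{\operatorname{Im}\psi(\eta)},\qquad b'=b-h\psi(\eta).
$$

Its image is the connected open set

$$
Z=\{\eta\in D,\ \operatorname{Im}\eta>0,\ c>0,\ a<0,\ |\operatorname{Im}b|<\sqrt c\,\operatorname{Im}\psi(\eta)\}.
$$

So $H$ is a real analytic function on $Z$ which equals $G_+$ near $\operatorname{Im}b=0$. It satisfies the Cauchy–Riemann equations on an open subset of $Z$, and hence on all of $Z$.

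For $(\xi,\eta)\in Y_0$ and $w=-1-\eta$, we have $c\ge9/11$, $a<0$, $\operatorname{Re}w\ge9/10$ and $|w|<2$. Then (B.1) gives

$$
\sqrt c\,\operatorname{Im}\psi(\eta)\ge\sqrt{\frac9{11}}\;\frac{9}{5\pi}\,\ln\frac L2>\frac12\ln\frac1{8\epsilon}.
$$

Thus $Z$ contains the set (3.8). Taking $\operatorname{Im}\eta<0$ instead proves the statement for $G_-$. ∎
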